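\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{The critical density for Ramsey goodness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph $F$ is $n$-good if $r(F,K_n)=(v(F)-1)(n-1)+1$. The density of $F$ is the largest ratio of edges to vertices in a subgraph of $F$. Burr and Erd\H{o}s conjectured in 1983 that all large connected graphs of bounded density are $n$-good. Brandt disproved this, which left open the range of densities for which it holds.

We show that the critical density is $1+\Theta\big(\frac{\log\log n}{\log n}\big)$. Below a density of this form, every connected graph on at least $n^C$ vertices is $n$-good, with no assumption on its degrees or separators. With a larger constant, there are arbitrarily large counterexamples of maximum degree three.
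\end{abstract}

\section{Introduction}

For graphs $F$ and $H$, the Ramsey number $r(F,H)$ is the least $N$ such that every graph on $N$ vertices contains $F$ or has $H$ in its complement. These numbers are exponentially large when $F$ and $H$ are cliques of the same order, but they are much smaller for sparse graphs. Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved a linear bound for graphs of bounded degree, and Lee \cite{Lee} extended it to graphs of bounded degeneracy. The optimal form of the dependence on the degree was found recently by Dragani\'c and Sudakov \cite{DS}.

For very sparse graphs one can hope for exact answers. If $F$ is connected, then a disjoint union of $n-1$ cliques of order $v(F)-1$ shows that
\begin{equation}\label{eq:good}
r(F,K_n)\ge (v(F)-1)(n-1)+1 .
\end{equation}
The graph $F$ is called \emph{$n$-good} if equality holds. Chv\'atal \cite{Chv} proved that every tree is $n$-good. Burr and Erd\H{o}s \cite{BE} conjectured that, for fixed $n$, the same holds for all sufficiently large connected graphs of bounded \emph{density}
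\[
\rho(F):=\max\{e(F')/v(F') : \emptyset\ne F'\subset F\}.
\]
Brandt \cite{Brandt} showed that expanders of large constant degree are counterexamples, already for $n=3$.

This paper concerns the question that remains: how sparse must a large graph be to guarantee that it is $n$-good? Define the \emph{critical density} $\rho_n$ as the supremum of those $x$ for which all sufficiently large connected graphs of density at most $x$ are $n$-good. The Burr--Erd\H{o}s conjecture asserted that $\rho_n=\infty$.

Brandt's examples give $\rho_3\le 84$, and Nikiforov and Rousseau \cite{NR} improved this to $\rho_3\le 50$. In the other direction, Burr, Erd\H{o}s, Faudree, Rousseau and Schelp \cite{BEFRS} proved that $\rho_3\ge 17/15$. They also showed that a large connected graph with $m$ vertices and at most $m+\eps_n m^{2/(n-1)}$ edges is $n$-good (see \cite{ZC} for an extension), so $\rho_n\ge 1$. To our knowledge, it was not known whether $\rho_n>1$ for any $n\ge4$.

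Later positive results restrict the expansion of $F$. Nikiforov and Rousseau \cite{NR} treated degenerate graphs that can be split into small pieces by deleting $m^{1-\eps}$ vertices. This covers graphs with an excluded minor \cite{CFLS}. Allen, Brightwell and Skokan \cite{ABS} treated graphs of bounded degree and small bandwidth. For cycles much more is known: Keevash, Long and Skokan \cite{KLS} proved that $C_m$ becomes $n$-good at $m=\Theta\big(\frac{\log n}{\log\log n}\big)$, and recent developments include \cite{KW,OAI}. However, a graph of density arbitrarily close to $1$ can have vertices of linear degree and no sublinear separator, so these results give no further lower bound on $\rho_n$.

Our main result determines $\rho_n-1$ up to a constant factor.

\begin{thm}\label{thm:critical}
We have $\rho_n>1$ for all $n\ge3$, and $\rho_n=1+\Theta\big(\frac{\log\log n}{\log n}\big)$ as $n\to\infty$.
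\end{thm}

The positive half follows from a more general statement, in which the density can be traded against the total number of edges.

\begin{thm}\label{thm:upper}
There is $C\ge1$ with the following property. Let $n\ge3$ and $p\ge C$. Then every connected graph $F$ on $m\ge n^C$ vertices with $\rho(F)\le 1+1/p$ and $e(F)\le(1+n^{-C/p})m$ is $n$-good.
\end{thm}

\noindent\emph{Remarks:} We write $\log$ for the binary logarithm. If $p\ge 2C\frac{\log n}{\log\log n}$ then the bound on $e(F)$ follows from the bound on $\rho(F)$. For such $p$ the theorem applies, for example, to every connected graph on at least $n^C$ vertices that is obtained from some graph by subdividing each edge at least $p$ times. A polynomial lower bound on $m$ is necessary. Indeed, a triangle with a pendant path has density $1$, and is not $n$-good for $m=o(n/\log n)$ by Kim's bound on $r(K_3,K_n)$ \cite{Kim}.

\medskip
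The negative half is given by the next theorem.

\begin{thm}\label{thm:lower}
There is $c>0$ with the following property. Let $n\ge 3$ and $1\le p\le c\frac{\log n}{\log\log n}$. Then there are arbitrarily large connected graphs $F$ of maximum degree $3$ with $\rho(F)\le1+1/p$ and $r(F,K_n)\ge n^{1+c/p}v(F)$.
\end{thm}

The two theorems also match above the critical density. Suppose that $C\le p\le c\frac{\log n}{\log\log n}$, and that $F$ is large and connected with $\rho(F)\le 1+1/p$. Attach a pendant path to $F$ so that it has $\lceil n^{C/p}v(F)\rceil$ vertices. Theorem~\ref{thm:upper} then gives $r(F,K_n)\le n^{1+C/p}v(F)$. So the worst case of $r(F,K_n)/v(F)$ for large graphs of this density is $n^{1+\Theta(1/p)}$. Similarly, padding a graph $F$ from Theorem~\ref{thm:lower} to $\lfloor n^{c/p}v(F)\rfloor$ vertices shows that the bound on $e(F)$ in Theorem~\ref{thm:upper} is optimal apart from the value of $C$.

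We now outline the proof of Theorem~\ref{thm:upper}. In Section~\ref{sec:prelim}, after proving Theorem~\ref{thm:lower}, we pass to a minimal $F$-free graph $G$ that violates the theorem, and reduce to embedding the $2$-core of $F$. In Section~\ref{sec:cliques} we show that $G$ has no large clique. In Section~\ref{sec:hubs} we find a `hub' in $G$, which is a large set in which any two vertices are joined by a short and well-spread random walk. In Section~\ref{sec:blocks} we cut the $2$-core of $F$ into a small subgraph and many small blocks of two kinds, called fillers and links. We embed these in Section~\ref{sec:upper}: the fillers greedily, using the absence of large cliques, and the links along the random walks.

We adapt three techniques from \cite{KLS}. The first is to stop a growth process as soon as it falls behind a prescribed rate, which is responsible for the scale $\frac{\log n}{\log\log n}$. The second is to combine dependent random choice with a bound on the independence number to find paths of either parity. The third is to absorb short paths into a clique. Breadth first search, as used there, closes one cycle, whereas we must close linearly many. We therefore measure growth by counts of closed walks (for such counts in Tur\'an problems, see Janzer \cite{Janzer}).

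\section{Preliminaries}\label{sec:prelim}

This section fixes notation, proves Theorem~\ref{thm:lower}, and records some tools. Its last subsection sets up the proof of Theorem~\ref{thm:upper}.

\subsection{Notation}

For a graph $G$ we write $v(G)$, $e(G)$, $\delta(G)$ and $\alpha(G)$ for its order, size, minimum degree and independence number. For $I\subset V(G)$, the set $N[I]$ consists of $I$ and all vertices with a neighbour in $I$. The length of a path or walk is its number of edges. We regard a function $\mu:V(G)\to\mathbb R$ as a vector with Euclidean norm $\|\mu\|$, and write $\mu(U)=\sum_{v\in U}\mu(v)$. The indicator vector of a vertex $v$ is $1_v$.

\subsection{The lower bound}

As in \cite{Brandt,NR}, we show that an expander does not fit into a suitable blow-up. We need an expander whose cycles are generated by short ones. A theorem of Marcus, Spielman and Srivastava \cite{MSS} provides cubic graphs $E_0=K_{3,3},E_1,E_2,\dots$, each a double cover of the previous one, with second largest eigenvalue at most $2\sqrt2$. By the standard eigenvalue bound on edge expansion,
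\begin{equation}\label{eq:exp}
\text{every $X\subset V(E_j)$ with $|X|\le v(E_j)/2$ is left by at least $|X|/12$ edges.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We take $c$ small, which forces $n$ to be large. Let $q=\lceil p\rceil$ and $g=24q$, so that $g\le\frac{\log n}{10\log\log n}$.

We first construct $F$. Let $j$ be large and put $k=v(E_j)$. Form $J$ from the disjoint union of $E_0,\dots,E_j$ by joining each vertex of $E_i$, for $i\ge1$, to its image in $E_{i-1}$. Then $J$ has fewer than $2k$ vertices and maximum degree at most $6$. Each edge of $E_i$ with $i\ge 1$ lies in a $4$-cycle with its image, so any closed walk can be pushed down to $E_0$ across $4$-cycles. The fundamental group of $K_{3,3}$ is generated by $4$-cycles. Hence that of $J$ is normally generated by $4$-cycles.

Replace each vertex of $J$ of degree $a$ by a path on $a$ vertices, each of which takes one of the incident edges. Call the result $J'$. Let $F$ be obtained by replacing every edge of $J'$ by a path of length $q$. Then $F$ is connected, has maximum degree $3$, and has $v(F)\le e(F)\le18qk$. It contains $E_j$ as a minor, and its fundamental group is normally generated by cycles of length at most $g$. A densest subgraph of $F$ has minimum degree at least $2$, so it is the subdivision of a subgraph of $J'$. If the latter has $e$ edges then it has at least $2e/3$ vertices. Therefore $\rho(F)\le q/(q-1/3)\le1+1/p$.

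Next we use the deletion argument of Erd\H{o}s \cite{Erdos}. Take a random graph on $\lceil 2n^{1+1/(4g)}\rceil\le n^2$ vertices with edge probability $6(\ln n)/n$. The expected number of independent $n$-sets is at most $(n^2n^{-5/2})^n$. The expected number of cycles of length at most $g$ is at most $2(18\ln n)^gn^{1/4}\le n^{1/2}$. Deleting a vertex from each such cycle in a typical outcome gives a graph $R$ of girth greater than $g$ with $\alpha(R)<n$ and $v(R)\ge n^{1+1/(4g)}$. Obtain $G$ by replacing the vertices of $R$ by cliques of order $b=\lfloor k/40\rfloor$, and its edges by complete bipartite graphs. Then $\alpha(G)<n$.

Suppose that $G$ contains $F$. Projecting to $R$ gives a map that sends each edge of $F$ to an edge or a vertex, and whose fibres have at most $b$ vertices. By the girth of $R$, every cycle of length at most $g$ is sent to a contractible closed walk. So the map lifts to a map $\psi$ from $F$ into a tree $T$, namely the universal cover of a component of $R$. The fibres of $\psi$ also have at most $b$ vertices.

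Fix a model of the minor $E_j$ in $F$, and pick one vertex in each branch set. There is $x\in V(T)$ such that each component of $T-x$ receives at most $k/2$ of the picked vertices under $\psi$. Delete from $E_j$ the at most $b$ vertices whose branch sets meet $\psi^{-1}(x)$. Every remaining component has at most $k/2$ vertices. Summing \eqref{eq:exp} over these components gives $(k-b)/12\le3b$, contrary to the choice of $b$. Hence
\[
r(F,K_n)>b\,v(R)\ge\frac{n^{1+1/(192p)}}{1600p}\,v(F)\ge n^{1+1/(400p)}v(F),
\]
since $n^{1/(400p)}\ge(\log n)^{1/(400c)}\ge1600p$ for small $c$.
\end{proof}

\subsection{Tools}

We use Chernoff's inequality and Tur\'an's theorem (see \cite{AS}), the latter in the form that $G$ has average degree at least $v(G)/\alpha(G)-1$. We also need two-sided dependent random choice; see Fox and Sudakov \cite[Lemma 7.2]{FS}.

\begin{thm}\label{thm:DRC}
For every $\eps>0$ there are $\eta>0$ and $N_0$ such that any graph with $N\ge N_0$ vertices and at least $N^{2-\eta}$ edges has non-empty vertex sets $U_1,U_2$ with the following property. For $i=1,2$, any two (not necessarily distinct) vertices of $U_i$ have at least $N^{1-\eps}$ common neighbours in $U_{3-i}$.
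\end{thm}

Let $J$ be a graph and let $Z\subset V(J)$ contain all vertices of degree at most $1$. The \emph{nodes} of $(J,Z)$ are the vertices that lie in $Z$ or have degree at least $3$. A \emph{thread} is either a path between two nodes with no node in its interior, or a cycle containing exactly one node. Its \emph{interior} consists of its non-nodes. A component with no node is a cycle, and the threads partition the edges of all other components.

\begin{prop}\label{prop:threads}
If every component of $J$ has a node, then $(J,Z)$ has at most $3(e(J)-v(J)+|Z|)$ threads.
\end{prop}

\begin{proof}
Suppose there are $k$ threads and $a$ nodes. Then $k-a=e(J)-v(J)$, and counting degrees at the nodes gives $2k\ge3(a-|Z|)$. Now eliminate $a$.
\end{proof}

\subsection{A minimal counterexample}\label{sec:setup}

Let $C$ be large, and suppose that Theorem~\ref{thm:upper} fails for $n$, $p$ and $F$. We keep the notation of this subsection until we reach a contradiction in Section~\ref{sec:upper}.

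We may assume $p\le\max\{C,n\}$. Indeed, for $p=\max\{C,n\}$ we have $n^{C/p}\le p$, so the bound on $e(F)$ follows from the bound on $\rho(F)$. Let
\[
t=\max\{p,n^{C/p}\}\qquad\text{and}\qquad\gamma=t^{1/10}.
\]
Then $C\le t\le\max\{C,n\}$ and $e(F)\le m+m/t$. From here on, $o(1)$ denotes a quantity tending to $0$ as $C\to\infty$, uniformly in $n$, $p$ and $F$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. As $m\ge n^C\ge3^C$ and $t^p\ge n^C$, we have
\begin{equation}\label{eq:param}
1/\gamma=o(1),\qquad n,p,t=m^{o(1)},\qquad 1+\log_\gamma n=o(p).
\end{equation}

As $F$ is not $n$-good, there is an $F$-free graph $G$ with $\alpha(G)<n$ and $(m-1)\alpha(G)<v(G)\le mn$. Choose one of least order. If $I$ is a non-empty independent set then $\alpha(G-N[I])\le\alpha(G)-|I|$, so by minimality $G-N[I]$ has at most $(m-1)(\alpha(G)-|I|)$ vertices. This gives the standard expansion property
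\begin{equation}\label{eq:indep}
|N[I]|>(m-1)|I|\quad\text{for every non-empty independent set $I$ in $G$.}
\end{equation}
In particular $\delta(G)\ge m-1$, so $F$ is not a tree. Let $F^*$ be the $2$-core of $F$, obtained by repeatedly deleting leaves. It is connected, with $\delta(F^*)\ge2$ and $e(F^*)-v(F^*)\le m/t$. Any copy of $F^*$ in $G$ would extend greedily to a copy of $F$. So $G$ is $F^*$-free.

We first note that small subgraphs of $F$ can be found everywhere in $G$.

\begin{lem}\label{lem:small}
If $Y\subset V(G)$ and $|Y|\ge m^{1/2}$, then $G[Y]$ contains every subgraph $J$ of $F$ with $v(J)\le|Y|^{0.98}$.
\end{lem}

\begin{proof}
By Tur\'an's theorem and \eqref{eq:param}, $G[Y]$ has $|Y|^{2-o(1)}$ edges. Take $U_1,U_2\subset Y$ from Theorem~\ref{thm:DRC} with $\eps=0.01$. We embed $J$ in $U_1\cup U_2$ by induction on $v(J)$. At every stage, any two vertices of $U_i$ have at least $n$ unused common neighbours in $U_{3-i}$, and these span an edge. So we can always add a vertex of degree at most $1$, or a component that is a triangle.

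Suppose then that $\delta(J)\ge2$ and that no component of $J$ is a triangle. Either some component is a cycle of length at least $4$, or Proposition~\ref{prop:threads} with $Z=\emptyset$ gives at most $3v(J)/p$ threads. In the second case some thread has length at least $p/3\ge4$. In both cases there is a path $v_1v_2v_3$ of vertices of degree $2$ whose other neighbours $v_0$ and $v_4$ (possibly equal) lie off the path.

Embed $J-\{v_1,v_2,v_3\}$, with $v_0$ mapped to $x\in U_i$ and $v_4$ mapped to $y$. If $y\in U_i$, choose a path $xx_1x_2$ with $x_1\in U_{3-i}$ and $x_2\in U_i$ unused. Otherwise choose an edge $x_1x_2$ among the unused neighbours of $x$ in $U_{3-i}$. In both cases an unused common neighbour of $x_2$ and $y$ completes the embedding.
\end{proof}

\section{Large cliques}\label{sec:cliques}

Here we show that a clique of order much less than $m$ would already force a copy of $F^*$. The nodes of $F^*$ are placed in the clique, and the threads collect the missing vertices from outside it.

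\begin{lem}\label{lem:clique}
$G$ has no clique of order at least $m/\gamma^4$.
\end{lem}

\begin{proof}
Suppose $K$ is such a clique. Then $|K|<v(F^*)$. Let $g=\lceil\gamma^5\rceil$. A \emph{detour} is a path with both ends in $K$ and with between $1$ and $g$ interior vertices, all outside $K$. We choose vertex-disjoint detours one at a time. Write $S$ for the set of interior vertices of the detours chosen so far, and let $\Delta=v(F^*)-|K|-|S|$. We stop when $\Delta\le0$. As $\delta(G)\ge m-1$, each vertex of $K$ has at least $\Delta$ neighbours outside $K\cup S$.

If $\Delta\ge ng$, take $ng$ unused vertices of $K$ and greedily assign to them distinct neighbours outside $K\cup S$. These neighbours induce a graph of chromatic number greater than $g$, which therefore has a path on $g$ vertices. This path extends to a detour.

If $0<\Delta<ng$, take $n$ unused vertices of $K$ and assign to each a neighbour outside $K\cup S$. Two of these neighbours are equal or adjacent, which gives a detour with one or two interior vertices.

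The process takes at most $m/g+ng=O(m/\gamma^5)$ steps. So at least $|K|/2\ge ng$ vertices of $K$ are always unused, and each step is possible. At the end $\Delta\in\{-1,0\}$.

By Proposition~\ref{prop:threads}, with $Z$ a single vertex, $F^*$ has $O(m/t)$ threads, and hence $O(m/t)$ nodes. We assign to the detours, in turn, disjoint paths of the same lengths in the interiors of the threads, filling each interior consecutively from one end. If some detour did not fit, then each interior would have fewer than $g+2$ unassigned vertices. This would give
\[
v(F^*)\le|S|+O(m/\gamma^5)+O(gm/t)=v(F^*)-|K|+O(m/\gamma^5),
\]
which is false. So all detours fit.

Map each assigned path onto its detour. As $\Delta\le0$, the other vertices of $F^*$ can be mapped injectively to the unused vertices of $K$. Every edge outside the assigned paths then has both ends in $K$. So $G$ contains $F^*$, a contradiction.
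\end{proof}

\section{Hubs}\label{sec:hubs}

We now construct the set through which the cycles of $F^*$ will be closed. It must support about $m/t$ disjoint connections, each of length up to about $p$. Since $t$ may be as small as $p$, we cannot afford to lose a factor of the length in our estimates. This is why the bound in (i) below does not depend on $\ell$.

\begin{lem}\label{lem:hub}
Let $H$ be a non-empty graph with $m\alpha(H)/400\le v(H)\le mn$. Then there are an integer $\ell\in[2,p/36]$ and a set $Q\subset V(H)$ with $|Q|\ge m/\gamma^3$ such that the following holds. For all $x,y\in Q$ there is a probability distribution on walks $W_{xy}=(X_0,\dots,X_{2\ell})$ in $H$ with $X_0=x$, $X_\ell\in Q$ and $X_{2\ell}=y$, for which
\begin{enumerate}[(i)]
\item the function $\mu_{xy}(v):=\sum_{0<a<2\ell}\Pb(X_a=v)$ satisfies $\|\mu_{xy}\|^2\le\gamma^4/m$;
\item $\Pb(X_a=v,\ X_{a'}=w)\le m^{-2+o(1)}$ for all $v,w\in V(H)$ and $0<a<a'<2\ell$.
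\end{enumerate}
\end{lem}

\begin{proof}
Let $d=\lfloor m/1000\rfloor$, and let $H'$ be an edge-maximal spanning subgraph of $H$ with maximum degree at most $d$. The vertices of degree less than $d$ in $H'$ induce the same graph in $H$ as in $H'$. This graph is $d$-colourable, so it has at most $d\alpha(H)\le v(H)/2$ vertices. Let $M$ be the adjacency matrix of $H'$ divided by $d$. Its average row sum, and hence its largest eigenvalue, is at least $1/2$.

We first choose $\ell$. For $j\ge1$ let
\[
b_j=d\,j^4\gamma^{j-1},
\]
and call $j$ \emph{fast} if $\|M^j1_v\|^2\le1/b_j$ for every $v\in V(H)$. Clearly $1$ is fast. If $j$ is fast then $4^{-j}\le\operatorname{tr}M^{2j}\le mn/b_j$, so $(\gamma/4)^{j-1}=O(n)$. Hence there is $s\ge1$ such that $1,\dots,s$ are fast and $s+1$ is not. Moreover $s=O(1+\log_\gamma n)$ and $4^s=O(n)$. Put $\ell=2s$. By \eqref{eq:param} we have $\ell\le p/36$ and
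\begin{equation}\label{eq:bs}
b_s\le4^smn=m^{1+o(1)}.
\end{equation}
For $2\le j\le\ell$, the Cauchy--Schwarz inequality gives $M^j(u,v)\le(b_{\lfloor j/2\rfloor}b_{\lceil j/2\rceil})^{-1/2}$. Also $M(u,v)\le1/d$. Therefore
\begin{equation}\label{eq:kernel}
M^j(u,v)=O\big(\gamma^{1-j/2}/(dj^4)\big)\quad\text{for all $u,v\in V(H)$ and $1\le j\le\ell$.}
\end{equation}

Next we choose $Q$, by a form of dependent random choice. For $x\in V(H)$ let $f_x=b_s^{1/2}M^s1_x$. These vectors are non-negative, have norm at most $1$, and satisfy $\langle f_x,f_y\rangle=b_sM^\ell(x,y)$. Take $z$ with $\|M^{s+1}1_z\|^2>1/b_{s+1}$, and let $\Gamma$ be its neighbourhood in $H'$, so that $|\Gamma|\le d$. Let $\theta=1/(16\gamma)$, so that $\theta\le b_s/b_{s+1}$. As $M^{s+1}1_z=d^{-1}\sum_{x\in\Gamma}M^s1_x$, we have
\begin{equation}\label{eq:corr}
\sum_{x,y\in\Gamma}\langle f_x,f_y\rangle\ge\theta d^2.
\end{equation}
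Let $\nu$ be the product of counting measure and Lebesgue measure on $V(H)\times\mathbb R$, and let $S_x=\{(v,\xi):0<\xi<f_x(v)^2\}$. Then $\nu(S_x)\le1$ and $\nu(S_x\cap S_y)=\|\min(f_x,f_y)\|^2$. Since $f_xf_y=\min(f_x,f_y)\max(f_x,f_y)$ and $\|\max(f_x,f_y)\|^2\le2$, we obtain
\begin{equation}\label{eq:level}
\tfrac12\langle f_x,f_y\rangle^2\le\nu(S_x\cap S_y)\le\langle f_x,f_y\rangle .
\end{equation}

Let $\sigma=\theta^2/500$, and call an ordered pair $(x,y)$ \emph{weak} if $\langle f_x,f_y\rangle<\sigma$. For $\omega\in V(H)\times\mathbb R$ let $P_\omega=\{x\in\Gamma:\omega\in S_x\}$, and let $w_\omega$ be the number of weak pairs in $P_\omega\times P_\omega$. By \eqref{eq:corr}, \eqref{eq:level} and Cauchy--Schwarz,
\[
\int|P_\omega|^2\,\mathrm d\nu\ge\theta^2d^2/2,\qquad\int|P_\omega|\,\mathrm d\nu\le d,\qquad\int w_\omega\,\mathrm d\nu\le\sigma d^2 .
\]
So for some $\omega$ the set $P=P_\omega$ satisfies $|P|^2>\theta^2d|P|/5+100w_\omega$. In particular $|P|=\Omega(m/\gamma^2)$. Let $Q$ be the set of $x\in P$ such that $(x,y)$ is weak for at most $|P|/10$ vertices $y\in P$. Then $|Q|\ge0.9|P|\ge m/\gamma^3$. For $x,y\in Q$ let $Q_{xy}$ be the set of $q\in Q$ for which neither $(x,q)$ nor $(y,q)$ is weak. Then $|Q_{xy}|\ge0.7|P|=\Omega(m/\gamma^2)$.

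To define $W_{xy}$, choose $q\in Q_{xy}$ uniformly. Then choose, uniformly and independently, walks of length $\ell$ in $H'$ from $x$ to $q$ and from $q$ to $y$, and concatenate them. Note that $M^\ell(x,q)$ and $M^\ell(q,y)$ are at least $\sigma/b_s$. For $0<a<\ell$ we have $\max\{a,\ell-a\}\ge s$, so \eqref{eq:kernel} gives
\begin{align*}
\Pb(X_a=v\mid X_\ell=q)&=\frac{M^a(x,v)M^{\ell-a}(v,q)}{M^\ell(x,q)}\\
&=O\Big(\frac{\gamma^{2-s}}{d^2a^4(\ell-a)^4}\cdot\frac{ds^4\gamma^{s-1}}{\sigma}\Big)
=O\Big(\frac{\gamma^3}{m\min\{a,\ell-a\}^4}\Big).
\end{align*}
The second half of the walk is symmetric, and $\Pb(X_\ell=v)=O(\gamma^2/m)$. For $0<a<2\ell$ let $j_a$ be the distance from $a$ to $\{0,\ell,2\ell\}$, except that $j_\ell=1$. The squared norm of a probability vector is at most its largest entry. So the law of $X_a$ has norm $O(\gamma^{3/2}m^{-1/2}j_a^{-2})$. As $\sum_aj_a^{-2}=O(1)$, the triangle inequality gives $\|\mu_{xy}\|^2=O(\gamma^3/m)$, which proves (i).

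Finally, by \eqref{eq:bs}, any one walk has probability at most
\[
|Q_{xy}|^{-1}(b_s/\sigma)^2d^{-2\ell}\le m^{1+o(1)}d^{-2\ell}.
\]
At most $d^{2\ell-3}$ walks in $H'$ have prescribed vertices at the four times $0,a,a',2\ell$. This proves (ii).
\end{proof}

\section{Blocks}\label{sec:blocks}

In this section we cut $F^*$ into pieces that can be embedded using a hub. Very sparse graphs can be dismantled by deleting long threads, a property known as path degeneracy (see \cite{LO}). The difficulty for us is that a thread may start in the middle of an earlier one, far from the hub. We deal with this by letting it return to the hub alongside the earlier thread. The height of a vertex, defined below, records how many steps this takes. Fix an integer $\ell\in[2,p/36]$.

\begin{dfn}
A \emph{spine} is a path $u_0\dots u_{2\ell}$ in which the ends have \emph{height} $0$, and $u_a$ has height $|a-\ell|$ for $0<a<2\ell$. A \emph{centre} is a cycle or a path (possibly a single vertex) in which all vertices have height $1$. To attach a \emph{descending path} at a vertex of height $h>0$ is to add there a pendant path with $h$ new vertices, of heights $h-1,\dots,0$ in order.

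A \emph{link} is obtained from a spine, and a \emph{filler} from a centre, by successively attaching any number of descending paths. Links and fillers are called \emph{blocks}. The \emph{terminals} of a block are its vertices of height $0$.
\end{dfn}

Thus all heights are less than $\ell$, and a filler is just a centre with some pendant edges.

\begin{lem}\label{lem:blocks}
$F^*$ is the union of a (possibly empty) subgraph $F_0$ and a sequence of blocks, with all fillers preceding all links, such that
\begin{enumerate}[(i)]
\item the fillers are vertex-disjoint from each other and from $F_0$;
\item each link meets the union of $F_0$ and the preceding blocks exactly in the ends of its spine, and each of these ends is a vertex of $F_0$ or a terminal of a preceding block;
\item $v(F_0)\le m^{0.91}$, and each block has at most $m^{1/4}$ vertices;
\item the numbers of terminals of the blocks sum to $O(m/t)$.
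\end{enumerate}
\end{lem}

\begin{proof}
We dismantle $F^*$ down to $F_0$, and then define the blocks while rebuilding it.

An \emph{ear} of a graph $A$ is a walk $v_0\dots v_k$ with $k\ge6\ell$ and the following properties. Its interior vertices $v_1,\dots,v_{k-1}$ are distinct, differ from $v_0$, and meet no edges of $A$ outside the walk. Also, either $v_k$ is not an interior vertex, or $v_k\in\{v_1,\dots,v_{k-3\ell}\}$. In the latter case we call the ear a \emph{lasso}. Deleting an ear means deleting its interior vertices.

Let $\beta=\lceil m^{1/10}\rceil$. We maintain a graph $A\subset F^*$ and disjoint sets $D(v)\subset V(F^*)$ for $v\in V(A)$. Initially $A=F^*$ and $D(v)=\{v\}$. When an ear is deleted, the set $D(v_i)$ of an interior vertex is merged into $D(v_0)$ if $i\le k/2$ or the ear is a lasso, and into $D(v_k)$ otherwise. Call $v$ \emph{heavy} if $|D(v)|>\beta$, and \emph{light} otherwise. Let $Z$ be the current set of heavy vertices, so that $|Z|\le m/\beta$. Light vertices will always have degree at least $2$ in $A$, and we take nodes and threads with respect to $(A,Z)$. At each step we perform the first of the following operations that is available.
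\begin{enumerate}[(a)]
\item If a path of length $2\beta+2$ has no node in its interior, delete it as an ear.
\item If a component has no node, delete this cycle and discard its sets $D(v)$.
\item If a thread has length at least $6\ell$, delete it as an ear, with one exception. If it is a cycle through a light node $y$ of degree $3$, then the other thread at $y$ leads to a node $x\ne y$. In this case delete the lasso that goes from $x$ to $y$ and then around the cycle.
\end{enumerate}
Operation (a) makes both ends of the path heavy, and (c) leaves any light end with degree at least $2$. So the degree condition is maintained. Only light vertices are deleted. When (a) is unavailable, all threads and all components without nodes have at most $2\beta+2$ edges. So each step deletes at most $4\beta+4$ vertices.

Let $F_0$ be the final graph. Each of its components has a node, and each of its threads has at most $6\ell$ vertices. By Proposition~\ref{prop:threads},
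\[
v(F_0)\le|Z|+18\ell\big(v(F_0)/p+|Z|\big).
\]
As $\ell\le p/36$, this gives $v(F_0)=O(pm/\beta)\le m^{0.91}$. Deleting an ear reduces $e(A)-v(A)$ by one, and deleting a cycle does not change it. Since $e(F_0)-v(F_0)\ge-|Z|$, we deleted at most $m/t+m/\beta\le2m/t$ ears.

Now restore the cycles and ears in reverse order. Every vertex will receive a height and a \emph{home}, which is $F_0$ or a block. It will appear in other blocks only as an end of a spine. The vertices of $F_0$ have height $0$ and home $F_0$. A restored cycle becomes the centre of a new filler, which is the home of its vertices.

Consider a restored ear $v_0\dots v_k$, and let $h$ be the height of $v_0$. If $h>0$, attach $v_0\dots v_h$ to the home of $v_0$ as a descending path. Make $v_h\dots v_{h+2\ell}$ the spine of a new link. Start a new filler with centre $v_{h+2\ell+1}\dots v_{k-3\ell}$ and terminal $v_{h+2\ell}$. This centre is non-empty, as $h<\ell$ and $k\ge6\ell$.

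At this point $v_k$ has a height $h'$, even if the ear is a lasso. If $h'>0$, attach $v_k\dots v_{k-h'}$ to the home of $v_k$ as a descending path. Make $v_{k-h'}\dots v_{k-h'-2\ell}$ the spine of a second new link. Extend the centre of the new filler up to $v_{k-h'-2\ell-1}$, and give it the terminal $v_{k-h'-2\ell}$. Throughout, the home of a new vertex is the unique block in which it lies other than as an end of a spine.

List the fillers first, and then the links in order of creation. Each end of a spine has height $0$, and its home is $F_0$, a filler or an earlier link. Every other vertex of a block has that block as its home. This gives (i) and (ii). Each ear contributes at most $10$ to the sum in (iv), so (iv) holds too.

It remains to bound the order of a block. We claim that if a block $B$ exists when a graph $A$ of the process has been rebuilt, then every vertex added to $B$ afterwards lies in $D(v)$ for some vertex $v$ of positive height already in $B$. Here $D(v)$ is the set that accompanied $A$ during the dismantling. We use induction along the dismantling, the case $A=F^*$ being trivial.

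A restored cycle adds nothing to an existing block, and a restored ear adds only descending paths. For the induction step it suffices to check that, for each vertex $v_i$ added to $B$ by the ear, $D(v_i)$ was merged into the set of an end of the ear that has positive height and lies in $B$. If the ear is not a lasso, this holds because descending paths have length less than $\ell<k/2$. A lasso can add to an existing block $B$ only if $v_0$ has positive height and lies in $B$, and all its sets were merged into $D(v_0)$. This proves the claim.

Apply the claim just after the restoration that creates $B$. Apart from at most two vertices, $B$ lies in the union of the sets $D(v)$ of at most $4\beta+4$ light vertices. So $v(B)\le2+(4\beta+4)\beta\le m^{1/4}$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We are ready to embed $F^*$ in $G$. The fillers may contain most of the vertices of $F^*$, so we keep their centres away from the part of $G$ that carries the links. The first subsection embeds $F_0$ and the fillers, the second embeds the links, and the third deduces our theorems.

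Put each vertex of $G$ independently into $V_1$ with probability $1/100$, and otherwise into $V_2$. By Chernoff's inequality and \eqref{eq:indep}, we can fix an outcome with $|V_1|\ge v(G)/200\ge m\alpha(G)/400$ and
\begin{equation}\label{eq:V2}
|N[\{x,y\}]\cap V_2|\ge1.9m\quad\text{for all distinct non-adjacent $x,y\in V(G)$.}
\end{equation}
Apply Lemma~\ref{lem:hub} to $G[V_1]$ to obtain $\ell$, $Q$, the walks $W_{xy}$ and the functions $\mu_{xy}$, which we extend by zero to $V_2$. Then apply Lemma~\ref{lem:blocks} with this $\ell$. During the embedding, $U$ denotes the set of vertices of $G$ used so far.

\subsection{Embedding the fillers}

\begin{lem}\label{lem:fillers}
The union of $F_0$ and the fillers can be embedded in $G$ with $F_0$ and all terminals in $Q$, and with all centres in $V_2$.
\end{lem}

\begin{proof}
As $|Q|\ge m/\gamma^3=m^{1-o(1)}$, Lemma~\ref{lem:small} embeds $F_0$ in $G[Q]$. We add the fillers one at a time. By Lemma~\ref{lem:blocks}, we always have $|U\cap Q|=O(m/t)\le|Q|/2$. Let $Y$ be the set of vertices in $V_2\sm U$ with at least $m^{1/4}$ neighbours in $Q\sm U$. If $|Y|\ge m^{1/2}$, then Lemma~\ref{lem:small} embeds the centre of the next filler in $G[Y]$, and its terminals can be chosen greedily in $Q\sm U$.

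Suppose instead that $|Y|<m^{1/2}$. Then there are at most $(m^{1/2}+m^{1/4})mn\le m^{1.6}$ edges between $Q\sm U$ and $V_2\sm U$. So at least $|Q|/2-3m^{0.6}\ge m/\gamma^4$ vertices of $Q$ have at most $m/3$ neighbours in $V_2\sm U$. By Lemma~\ref{lem:clique}, two of them, say $x$ and $y$, are non-adjacent. But then $|N[\{x,y\}]\cap V_2|\le|U|+2m/3<1.9m$, contradicting \eqref{eq:V2}.
\end{proof}

\subsection{Embedding the links}

We embed a link by letting the walk $W_{xy}$ branch, as in a Markov chain indexed by a tree (see \cite{BP}).

\begin{lem}\label{lem:onelink}
Let $B$ be a link with $\tau$ terminals and at most $m^{1/4}$ vertices. Let $U\subset V(G)$, and let $x,y\in Q\cap U$ be distinct with $\mu_{xy}(U)\le1/2$. Then there is a random embedding of $B$ in $G[V_1]$ that sends the ends of the spine to $x$ and $y$, and all terminals into $Q$, with the following property. The image $S$ of the vertices other than these two ends is disjoint from $U$, and $\Pb(v\in S)\le4\tau\mu_{xy}(v)$ for all $v$.
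\end{lem}

\begin{proof}
Let $(X'_0,\dots,X'_{2\ell})$ be $W_{xy}$ conditioned on the event that $X_1,\dots,X_{2\ell-1}\notin U$. This event has probability at least $1/2$, so conditioning at most doubles any probability.

Give the spine vertex $u_a$ \emph{position} $a$. Each other vertex of $B$ has a parent, namely its neighbour closer to the spine, and we give it the position one step closer to $\ell$ than that of its parent. Then every terminal other than $u_0$ and $u_{2\ell}$ has position $\ell$. The spine and each descending path contribute at most one vertex to each position, so at most $\tau$ vertices share a position.

Map $u_a$ to $X'_a$ for each $a$. Then map the other vertices one at a time, parents first. If a vertex has position $a'$, and its parent has position $a$ and image $w$, we sample its image from the law of $X'_{a'}$ given $X'_a=w$, using fresh randomness. By induction, the image of any vertex in position $a$ has the law of $X'_a$. So we obtain a homomorphism that sends terminals into $Q$, and sends only $u_0$ and $u_{2\ell}$ into $U$. It satisfies $\Pb(v\in S)\le2\tau\mu_{xy}(v)$.

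Consider two distinct vertices of $B$ other than $u_0$ and $u_{2\ell}$. If both are on the spine, then by Lemma~\ref{lem:hub}(ii) they have the same image with probability at most $mn\cdot m^{-2+o(1)}=m^{-1+o(1)}$. Otherwise the one mapped later is off the spine. If it has position $a'$ and its parent has position $a$, then the probability is at most
\[
\sum_w\max_v\,\Pb(X'_a=w,\ X'_{a'}=v)\le m^{-1+o(1)}.
\]
There are at most $m^{1/2}$ pairs, so the map is injective with probability at least $1/2$. Conditioning on this event proves the lemma.
\end{proof}

To apply this repeatedly we must keep all the quantities $\mu_{xy}(U)$ small at once. We do so with a standard exponential potential.

\begin{lem}\label{lem:links}
Any embedding as in Lemma~\ref{lem:fillers} extends to an embedding of $F^*$ in $G$.
\end{lem}

\begin{proof}
Let $\lambda=m^{1/4}$ and $\Phi(U)=\sum_{x,y\in Q}\exp(\lambda\mu_{xy}(U))$. Initially $|U\cap V_1|=O(m/\gamma^{10})$. By Cauchy--Schwarz and Lemma~\ref{lem:hub}(i), this gives $\mu_{xy}(U)=O(\gamma^{-3})$ for all $x,y\in Q$. Hence initially
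\[
\ln\Phi(U)\le2\ln(mn)+O(\lambda\gamma^{-3})\le\lambda/4 .
\]

We embed the links in order, with their terminals in $Q$, so that a link with $\tau$ terminals increases $\ln\Phi(U)$ by at most $8\lambda\tau\gamma^4/m$. By Lemma~\ref{lem:blocks}(iv), these increases sum to $O(\lambda\gamma^{-6})\le\lambda/4$. So at every stage $\ln\Phi(U)\le\lambda/2$, and hence $\mu_{xy}(U)\le1/2$ for all $x,y\in Q$.

Consider the next link, and suppose it has $\tau$ terminals. By Lemma~\ref{lem:blocks}(ii), its only embedded vertices are the ends of its spine, and their images $x,y$ lie in $Q$. Take the random embedding from Lemma~\ref{lem:onelink}. For any $x',y'\in Q$, Lemma~\ref{lem:hub}(i) gives
\[
\Ex\,\mu_{x'y'}(S)\le4\tau\langle\mu_{xy},\mu_{x'y'}\rangle\le4\tau\gamma^4/m .
\]
Also, as $|S|\le m^{1/4}$, we always have $\lambda\mu_{x'y'}(S)\le\lambda|S|^{1/2}\|\mu_{x'y'}\|\le\gamma^2m^{-1/8}\le1$. Since $e^u\le1+2u$ for $u\in[0,1]$, it follows that
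\[
\Ex\,\Phi(U\cup S)\le(1+8\lambda\tau\gamma^4/m)\,\Phi(U).
\]
So some outcome embeds the link with at most the permitted increase.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:upper} and \ref{thm:critical}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $C$ be sufficiently large. If the theorem fails, then Section~\ref{sec:setup} provides an $F^*$-free graph $G$. Lemmas~\ref{lem:fillers} and~\ref{lem:links} embed $F^*$ in $G$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $n\ge3$ and $p=2C\frac{\log n}{\log\log n}$. Then $p\ge C$ and $p\ge(\log n)^{1/2}$. So $p\log p\ge C\log n$, that is, $1/p\le n^{-C/p}$. By Theorem~\ref{thm:upper}, every connected graph with at least $n^C$ vertices and density at most $1+1/p$ is $n$-good. Hence $\rho_n\ge1+\frac{\log\log n}{2C\log n}$.

For large $n$, apply Theorem~\ref{thm:lower} with $p=c\frac{\log n}{\log\log n}$. The resulting graphs have $r(F,K_n)\ge n\,v(F)$, so they are not $n$-good. Hence $\rho_n\le1+\frac{\log\log n}{c\log n}$.
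\end{proof}

\section{Concluding remarks}

We have made no attempt to optimise the constants, and we do not know whether $(\rho_n-1)\frac{\log n}{\log\log n}$ converges. Our construction uses graphs of large girth and small independence number. An asymptotic formula for $\rho_n-1$ may therefore require a better understanding of how few vertices such graphs can have.

The example showing that Theorem~\ref{thm:upper} needs a lower bound on $m$ contains a short cycle. We ask whether this is the only obstruction. Is there a constant $C$ such that, for $p\ge C\frac{\log n}{\log\log n}$, every connected graph with girth at least $p$ and density at most $1+1/p$ is $n$-good? This holds for trees \cite{Chv} and for cycles \cite{KLS}, and Theorem~\ref{thm:upper} proves it for all graphs on at least $n^C$ vertices.

\end{document}
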